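\documentclass{amsart}
\usepackage{amssymb,amsthm}

\title[Chevalley groups over rings and hyperbolic spaces]{Actions of Chevalley groups over commutative rings on Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}

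\begin{document}

\begin{abstract}
We prove that an elementary Chevalley group of rank at least two and non-symplectic type, over any commutative ring, has no hyperbolic elements in any action on a Gromov hyperbolic space. For symplectic groups this fails already over $\Z[x]$, and we classify their actions over all finitely generated rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a simply connected Chevalley--Demazure group scheme with irreducible root system $\Phi$ of rank $r\geq2$. For a commutative ring $R$, let $E(R)<G(R)$ be the subgroup generated by the root elements.
\begin{question}
For which rings $R$ can $E(R)$ act on a Gromov hyperbolic space with some element acting hyperbolically, and what are these actions?
\end{question}
A group with no such action is said to have \emph{Property} (NL) \cite{BFG}. For a finitely generated group this means that every action on a geodesic hyperbolic space has an invariant horoball in the sense of Manning \cite[Section 4]{Man}. (If $R$ is finitely generated, so is $E(R)$ \cite{EJK}.)

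The main theorem of \cite{Man} is that $G(\mathcal O)$ has (NL) when $\mathcal O$ is the ring of integers of a number field; see also \cite{KN}. Haettel \cite{Hae} extended this to all lattices in products of higher rank simple groups, and Bader, Caprace, Furman and Sisto \cite{BCFS} treated products with rank one factors. For general rings $E(R)$ is not a lattice, and less has been known. Mimura proved that its homomorphisms to acylindrically hyperbolic groups have absolutely elliptic image \cite{Mim2}. We make no assumption on the action.

\begin{theorem}\label{t:main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item If $G$ is not symplectic, then $E(R)$ has Property \textup{(NL)}.
\item If $G=Sp_{2n}$, $n\geq2$, and $R$ is finitely generated, then $E(R)$ has Property \textup{(NL)} if and only if there are only finitely many ring homomorphisms $R\to\R$.
\end{enumerate}
\end{theorem}
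Two comments:
\begin{enumerate}
\item Type $B_2=C_2$ counts as symplectic. Since (NL) passes to quotients, the positive statements also hold when $G$ is not simply connected.
\item For $R=\mathcal O[x_1,\dots,x_d]$ one has $E(R)=G(R)$ \cite{Sta}. This group has (NL) unless $G$ is symplectic, $d\geq1$ and $\mathcal O$ has a real embedding. Manning's theorem is the case $d=0$.
\end{enumerate}

The exceptional actions can all be described. Let $G=Sp_{2n}$, let $R$ be finitely generated, and let $\Omega$ be the real algebraic set $\mathrm{Hom}(R,\R)$. Let $\mathcal V$ be the Banach space of bounded continuous functions on $\Omega$ modulo locally constant ones. An element $g\in E(R)$ gives a map $\Omega\to Sp_{2n}(\R)$ which lifts to the universal cover. The Maslov rotation number of the lift defines $\rot(g)\in\mathcal V$.

\begin{theorem}\label{t:symp}
Let $G=Sp_{2n}$, $n\geq2$, and let $R$ be finitely generated. The pseudocharacters (homogeneous quasi-morphisms) of $E(R)$ are exactly the functions $\Lambda\circ\rot$ with $\Lambda\in\mathcal V^*$. They form a space of infinite dimension if $\Omega$ is infinite. Every hyperbolic $E(R)$--space without an invariant horoball is equivalent to the quasi-action on $\R$ given by one of them.
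\end{theorem}
Here equivalence is generated by coarsely equivariant quasi-isometric embeddings, as in \cite{Man}.

\subsection{Stable length and bounded generation}
Manning's proof rests on bounded generation of $G(\mathcal O)$ by root subgroups. This is false for $SL_3(\mathbb C[x])$ \cite{vdK}. We replace it by an asymptotic statement which holds over every ring.

\begin{theorem}\label{t:stable}
If $G$ is not symplectic, $R$ is a commutative ring and $g\in E(R)$, then $g^k$ is a product of $o(k)$ root elements.
\end{theorem}

Pseudocharacters vanish on root elements (Lemma \ref{l:root}). With Bavard duality we obtain:

\begin{corollary}\label{c:scl}
If $G$ is not symplectic, then $E(R)$ has no nonzero pseudocharacter, and its stable commutator length vanishes.
\end{corollary}
Mimura \cite{Mim1} proved this for $SL_n$ over Euclidean rings when $n\geq6$. That answered, for those $n$, a question of Ab\'ert and Monod about $SL_n(F[x])$ \cite[Problem Q]{Mon}. The corollary settles $n=3,4,5$, and also the case of $SL_n(\Z[x_1,\dots,x_d])$, $n\geq 3$, which was left open in \cite{Mim1}.

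\subsection{Outline}
Section \ref{s:prelim} collects background. Section \ref{s:patch} gives a version of Quillen patching with bounds on word length, which is used in Section \ref{s:reduce} to reduce elements to a single $SL_2$. Theorems \ref{t:stable} and \ref{t:main}(1) are proved in Section \ref{s:rigid}. Section \ref{s:symp} deals with symplectic groups.

\section{Preliminaries}\label{s:prelim}
\subsection{Actions on hyperbolic spaces}
Let a group act by isometries on a geodesic hyperbolic space $X$, not necessarily proper. We use the following standard facts; see \cite[Section 3]{CCMT} and \cite{Man}.
\begin{enumerate}
\item[(H1)] If no element is hyperbolic and orbits are unbounded, the group fixes exactly one point of $\partial X$.
\item[(H2)] A hyperbolic element fixes exactly two points of $\partial X$. A group with a hyperbolic element and no non-abelian free subgroup preserves a point or a pair of points of $\partial X$.
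\item[(H3)] If the group fixes $e\in\partial X$, there is a pseudocharacter $p$ which is nonzero exactly on the hyperbolic elements. Its sign records whether $e$ is attracting or repelling. If the limit set consists of two fixed points, the action is equivalent to the quasi-action $g\cdot s=s+p(g)$ on $\R$.
\item[(H4)] A group with a nonzero pseudocharacter does not have (NL).
\end{enumerate}

\subsection{Chevalley groups}
Rings are commutative with $1$, and $P_d=\Z[x_1,\dots,x_d]$. We write $x_\alpha(t)$ for the root elements and $\iota_\alpha\colon SL_2\to G$ for the root homomorphisms. Fix a long root $\beta$ and put $\iota=\iota_\beta$. Let $B=TU$ and $B^-=TU^-$ be the standard opposite Borel subgroups, $\alpha_i$ the simple roots and $\omega_i$ the fundamental weights.

In each fundamental representation choose an admissible lattice $V_i$, with a basis of weight vectors starting with the highest one, $v_i$. Let $\Delta_i(g)$ be the upper left entry of $g$ on $V_i$. We recall three facts.
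\begin{enumerate}
\item[(C1)] If $\Delta_i(g)=1$ for all $i$, then $g\in U^-(R)U(R)$.
\item[(C2)] Over a field, if $g\in B^-wB$, then $\Delta_i(g)\neq0$ exactly when $w\omega_i=\omega_i$.
\item[(C3)] Let $\dot w$ represent the longest Weyl element. Over a field, for every $g$ there is $u\in U$ with $gu\dot w\in B^-B$.
\end{enumerate}
The last says that two chambers of a thick spherical building have a common opposite \cite[Chapter 3]{Tits}.

\subsection{Root length}
Let $\ell(g)$ be the least number of root elements whose product is $g\in G(R)$, with $\ell(g)=\infty$ if $g\notin E(R)$. For $g\in E(R)$ put
\[\|g\|=\lim_k\ell(g^k)/k=\inf_k\ell(g^k)/k.\]
A subscript indicates the ring when necessary. The letter $C$ denotes constants depending only on $G$, and $C(d)$ constants depending also on $d$. We write $g\approx h$ if $\ell(g^{-1}h)$ is bounded by such a constant.

Our main outside input is the following.
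\begin{theorem}[{Stavrova \cite[Corollary 1.2 and Theorem 1.5]{Sta}}]\label{t:sta}
We have $G(P_d)=E(P_d)$. If $A$ is a smooth $\Z$--algebra, then $G(A[t])=G(A)E(A[t])$. In particular, any $f\in G(A[t_1,\dots,t_m])$ with $f(0)=1$ is elementary.
\end{theorem}
Ring homomorphisms do not increase $\ell$. So an element which is elementary over a universal ring has specializations of uniformly bounded length. This principle, and part (1) below, can be found in \cite{Ste,Mim2}.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item There is $L=L(G)$ with $\ell(hgh^{-1})\leq L\ell(g)$ for all $g,h\in G(R)$. Thus $E(R)$ is normal, and $\approx$ respects products and inverses.
\item If $j\colon G'\to G$ is a morphism of $\Z$--schemes between Chevalley groups and $j(1)=1$, then $\ell(j(g))\leq C_j\ell(g)$.
\item Over semilocal rings, $\ell\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), apply Theorem \ref{t:sta} to $hx_\alpha(t)h^{-1}$ and to $j(h)^{-1}j(hx_\alpha(t))$, where $h$ is the generic element over $\Z[G]$ or $\Z[G']$. For (3), use (C3) and the Chinese remainder theorem to find $u$ with $gu\dot w\in U^-TU$. Elements of $T$ have length at most $6r$.
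\end{proof}

\begin{lemma}\label{l:root}
The square of any root element lies in the commutator subgroup of a nilpotent subgroup of $E(R)$. Hence a pseudocharacter $\varphi$ of $E(R)$ with defect $D$ satisfies $|\varphi(g)|\leq D\|g\|$.
\end{lemma}
\begin{proof}
The first claim is clear for roots in a subsystem $A_2$. Otherwise work in $B_2$ or $G_2$, with simple roots $a$ (short) and $b$ (long). In $B_2$ use
\[[x_a(1),x_{a+b}(t)]=x_{2a+b}(\pm2t),\qquad [x_a(1),x_b(t)]=x_{a+b}(\pm t)x_{2a+b}(\pm t).\]
In $G_2$ the long roots form an $A_2$, and
\[[x_a(1),x_{a+b}(t)]=x_{2a+b}(\pm2t)x_{3a+b}(\pm3t)x_{3a+2b}(\pm3t^2),\]
where the last two factors are commutators in $U$. A pseudocharacter restricts to a homomorphism on a nilpotent group, so it vanishes on root elements.
\end{proof}

\section{Patching with bounds}\label{s:patch}
We follow the local-global argument of Quillen and Suslin (see \cite{Lam}), keeping track of lengths. Put
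\[\ell'(g)=\min\{\ell(g^{-1}\iota(M))\mid M\in SL_2(R)\}.\]

\begin{lemma}\label{l:dilate}
Let $A$ be a domain, $0\neq c\in A$, and $f\in E(A_c[y])$ with $f(0)=1$. For all large $m$, the element $f(c^my)$ lies in $E(A[y])$ and has length at most $C\ell(f)$ there.
\end{lemma}
\begin{proof}
Write $f=\prod_{i=1}^{n}x_{\gamma_i}(p_i+yq_i)$ with $n=\ell(f)$, $p_i\in A_c$ and $q_i\in A_c[y]$. As $\prod x_{\gamma_i}(p_i)=1$, the element $f$ is a product of conjugates of the $n$ elements $x_{\gamma_i}(yq_i)$. Each of these has length at most $L$ and is trivial at $y=0$. So it suffices to give a uniform bound when $n\leq L$.

Now regard $\sigma,p_i,q_i$ as variables, and set
\[F(y)=\prod x_{\gamma_i}\big((p_i+yq_i)/\sigma\big)\Big(\prod x_{\gamma_i}(p_i/\sigma)\Big)^{-1}.\]
Since $F(0)=1$, some $F(\sigma^ky)$ is defined over $\Z[\sigma,p,q,y]$, and it is elementary by Theorem \ref{t:sta}. Take for $\sigma$ a power of $c$ which clears denominators. Then $f(c^my)$ is a specialization of $F(\sigma^ky)$ to $A[y]$ for all large $m$. There are only finitely many sequences $\gamma_1,\dots,\gamma_n$ with $n\leq L$.
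\end{proof}

\begin{lemma}\label{l:patch}
Let $A$ be a domain, let nonzero elements $c_1,\dots,c_n$ generate its unit ideal, and let $g\in G(A[t])$ satisfy $g(0)=1$. Then $\ell_{A[t]}(g)\leq C\sum_j\ell_{A_{c_j}[t]}(g)$. The same holds for $\ell'$.
\end{lemma}
\begin{proof}
We treat $\ell'$; for $\ell$, take every $M_j=1$. Over $A_{c_j}[t]$ write $\iota(M_j)=ge_j$, with $k_j=\ell(e_j)$ minimal. Put $\delta=g(t)^{-1}g(t+y)$ and $N_j=M_j(t)^{-1}M_j(t+y)$. Then
\[f_j=\delta^{-1}\iota(N_j)=\big(\delta^{-1}e_j(t)^{-1}\delta\big)\,e_j(t+y)\]
has length at most $(L+1)k_j$ and is trivial at $y=0$. For large $m$ the matrix $N_j(t,c_j^my)$ is defined over $A[t,y]$, and by Lemma \ref{l:dilate} the element $f_j(t,c_j^my)$ has length at most $Ck_j$ over $A[t,y]$.

Write $1=\sum b_jc_j^m$ and $t_j=t\sum_{i\leq j}b_ic_i^m$. Substituting $(t_{j-1},b_jt)$ for $(t,y)$ shows that $\ell'(g(t_{j-1})^{-1}g(t_j))\leq Ck_j$ over $A[t]$. The product of these $n$ elements is $g$. Collecting the $SL_2$ factors on one side conjugates each error term once, which costs a factor $L$.
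\end{proof}

A \emph{semilocalization} of $A$ is its localization at the complement of a finite nonempty union of primes.

\begin{proposition}\label{p:lg}
Let $A$ be a Noetherian domain of dimension at most $d$, and let $g\in E(A[t])$ satisfy $g(0)=1$.
\begin{enumerate}
\item If $\ell_{S[t]}(g)\leq k$ for every semilocalization $S$, then $\ell_{A[t]}(g)\leq C(d)k$. The same holds for $\ell'$.
\item If $\|g\|_{A_{\mathfrak p}[t]}=0$ for every prime $\mathfrak p$, then $\|g\|_{A[t]}=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) An equation over $S[t]$ involves finitely many denominators. So outside any finite set of primes there is $c$ with $\ell_{A_c[t]}(g)\leq k$. Choose such elements successively, with $c_j$ outside the minimal primes over $(c_1,\dots,c_{j-1})$. After at most $d+1$ steps they generate the unit ideal, and Lemma \ref{l:patch} applies.

(2) Applied to powers of $g$, Lemma \ref{l:patch} gives the same inequality for $\|\cdot\|$. Since $\|g\|$ is an infimum, an inequality $\|g\|<\epsilon$ also involves only finitely many denominators. If $S$ has $n$ maximal ideals, we choose one $c_j$ outside each and get $\|g\|_{S[t]}\leq Cn\epsilon$ for all $\epsilon>0$. Thus $\|g\|_{S[t]}=0$. The argument for (1) now gives $\|g\|_{A[t]}\leq C(d)\epsilon$ for all $\epsilon>0$.
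\end{proof}

We recover a case of a theorem of Stepanov and Vavilov \cite{SV}.
\begin{corollary}\label{c:comm}
If $A$ is as above and $g,h\in E(A)$, then $\ell([g,h])\leq C(d)$ and $\|gh\|\leq\|g\|+\|h\|+C(d)$.
\end{corollary}
\begin{proof}
Scaling the parameters in a word for $g$ gives $g(t)\in E(A[t])$ with $g(0)=1$ and $g(1)=g$. By Lemma \ref{l:basic}, $[g(t),h]$ has bounded length over each $S[t]$, so Proposition \ref{p:lg} applies. Finally, $(gh)^k$ is the product of $g^kh^k$ and at most $k$ commutators.
\end{proof}

\section{Reduction to rank one}\label{s:reduce}
In this section we prove the following.
\begin{theorem}\label{t:reduce}
Every $g\in G(P_d)$ satisfies $\ell'(g)\leq C(d)$.
\end{theorem}
Bounded reduction theorems of this kind, with explicit constants, are due to Vaserstein \cite{Vas} for linear and symplectic groups, and to Gvozdevsky \cite{Gv1,Gv2} for orthogonal groups, $E_6$ and $E_7$. Our argument is the same for all types. Like theirs, it takes from Suslin the idea of working with monic polynomials.

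\subsection{Comaximal minors}
\begin{lemma}\label{l:minors}
Let $h\in G(R)$, and suppose the $\Delta_i(h)$ are pairwise comaximal. Then $h\in U^-U\,\iota_{\alpha_r}(M_r)\cdots\iota_{\alpha_1}(M_1)$, where $M_i\in SL_2(R)$ has upper left entry $\Delta_i(h)$.
\end{lemma}
\begin{proof}
Let $v_i'$ be the vector of weight $\omega_i-\alpha_i$ for which $v_i,v_i'$ is a standard basis for $\iota_{\alpha_i}(SL_2)$. Let $\Delta_i'(h)$ be the $v_i$--coordinate of $hv_i'$. Modulo a maximal ideal containing $\Delta_i(h)$ no other minor vanishes, so $h\in B^-s_{\alpha_i}B$ by (C2), and hence $\Delta_i'(h)\neq0$. Thus $(\Delta_i(h),\Delta_i'(h))$ is the first row of some $M_i\in SL_2(R)$. Replacing $h$ by $h\iota_{\alpha_i}(M_i)^{-1}$ makes $\Delta_i=1$ and leaves the other minors unchanged. Do this for $i=1,\dots,r$ in turn, and apply (C1).
\end{proof}

\begin{lemma}\label{l:short}
For every root $\alpha$ and every $M\in SL_2(R)$, we have $\ell'(\iota_\alpha(M))\leq C$.
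\end{lemma}
\begin{proof}
If $\alpha$ is long, conjugate by a Weyl element. If $\alpha$ is short, we may assume that $\Phi$ is $B_2$ or $G_2$ and that $\alpha=\alpha_1$. The root $\gamma=s_\alpha(\alpha_2)$ is long, $\eta=\gamma-\alpha$ is a short root, and
\[\langle\omega_1,\gamma^\vee\rangle=\langle\omega_1-\alpha,\eta^\vee\rangle=1.\]
Let $(a,c)$ be the first column of $M$ and put $h=x_{-\eta}(1)\iota_\alpha(M)$. The coordinates of $hv_1$ at the weights $\omega_1$ and $\omega_1-\gamma$ are $a$ and $\pm c$. Hence $\Delta_1(\iota_\gamma(N)h)=1$ for some $N\in SL_2(R)$. Apply Lemma \ref{l:minors} to $\iota_\gamma(N)h$. The matrix $M_1$ has upper left entry $1$, so it is a product of two elementary matrices, and the other $SL_2$ factors belong to long roots.
\end{proof}

\subsection{Monic elements}
\begin{definition}
An element $g\in G(A[t])$ is \emph{monic} if each $\Delta_i(g)$ is a monic polynomial of larger degree than every other entry of $g$ on $V_i$.
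\end{definition}
Products of monic elements are monic. We now construct some of bounded length.

The longest Weyl element is a product of reflections in a set of strongly orthogonal positive roots. Let $\epsilon_\alpha=1$ for these roots and $\epsilon_\alpha=0$ for the other positive roots. Put $u_0=\prod x_\alpha(\epsilon_\alpha)$ and $\dot w=\prod_{\epsilon_\alpha=1}\iota_\alpha\mat0{-1}10$. A computation in $SL_2$ gives $\dot w^4=1$ and $u_0\dot w\in U^-U$. Define
\[W(z,y)=\prod_{\alpha>0}x_\alpha\big(\epsilon_\alpha z^{2\hgt\alpha}+y_\alpha\big)\cdot\dot w.\]
Call $(z,y)$ \emph{admissible of degree} $n\geq1$ if $z\in A[t]$ is monic of degree $n$ and every $y_\alpha\in A[t]$ has degree at most $n$.

In that case $W(z,y)$ is monic. Indeed, an entry of $W\dot w^{-1}$ leading from weight $\nu$ to weight $\mu$ has degree at most $2n\hgt(\mu-\nu)$, and its coefficient in that degree is the corresponding entry of $u_0$. This bound is maximal only when $\mu$ is highest and $\nu$ is lowest. Multiplication by $\dot w$ moves that entry to the upper left corner, and $\Delta_i(u_0\dot w)=1$.

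\begin{lemma}\label{l:path}
For every $h\in E(A)$ there is a monic $g\in E(A[t])$ with $g(0)=1$ and $g(1)=h$.
\end{lemma}
\begin{proof}
The element $h$ is a product of elements $u=(u\dot w)\dot w^3$ and $\dot wu\dot w^{-1}=\dot w(u\dot w)\dot w^2$ with $u\in U(A)$. So $h=\prod_{j=1}^{4m}W(0,y^{(j)})$ for some $y^{(j)}$ over $A$. Take $g=\prod_j W(t^2-t,ty^{(j)})$.
\end{proof}

\begin{lemma}\label{l:sieve}
Let $k$ be a field and $h\in G(k[t])$. For all large $n$ there is an admissible $(z,y)$ of degree $n$ such that the $\Delta_i(hW(z,y))$ are pairwise comaximal.
\end{lemma}
\begin{proof}
In affine space over $k[t]$ with coordinates $(z,y)$, let $Y$ be the locus where two of these minors vanish. For fixed $z$, the map $y\mapsto hW(z,y)B$ is an open immersion into $G/B$. By (C2), the generic fibre of $Y$ therefore has codimension at least two. By (C3), over each residue field of $k[t]$ there is a rational point outside $Y$.

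Choose a $k[t]$--point $p$ outside the generic fibre of $Y$. It meets $Y$ over a finite set $\Sigma$ of primes. Consider the $k[t]$--points $v$ such that $p+v$ avoids $Y$ over $\Sigma$, and whose $z$--coordinate is monic of larger degree than the other coordinates. By the Chinese remainder theorem these are Zariski dense over $k(t)$. The vectors $v$ for which the line $s\mapsto p+sv$ meets the generic fibre of $Y$ lie in a proper subvariety, by counting dimensions. Choose $v$ of the first kind outside this subvariety. The whole line then avoids $Y$ over all primes outside a finite set $\Sigma'$.

Take $s\in k[t]$ with $s\equiv1$ at the primes of $\Sigma$ and $s\equiv0$ at those of $\Sigma'\smallsetminus\Sigma$. Then $p+sv$ avoids $Y$ over every prime. We may choose $s$ monic of any large degree, and then $p+sv$ is admissible.
\end{proof}

\begin{proposition}\label{p:monic}
If $S$ is semilocal and $h\in G(S[t])$ is monic, then $h\approx\iota_{\alpha_r}(M_r)\cdots\iota_{\alpha_1}(M_1)$, where each $M_i\in SL_2(S[t])$ has monic upper left entry.
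\end{proposition}
\begin{proof}
Apply Lemma \ref{l:sieve} with one large $n$ at all maximal ideals of $S$, and lift the results to an admissible $(z,y)$ over $S$. The minors of $hW(z,y)$ are monic, so each $S[t]/(\Delta_i,\Delta_j)$ with $i\ne j$ is a finite $S$--module. It vanishes by Nakayama's lemma. Now apply Lemma \ref{l:minors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reduce}]
Join $1$ to the given element by a monic $g(t)$ as in Lemma \ref{l:path}. By Proposition \ref{p:monic} and Lemma \ref{l:short}, $\ell'_{S[t]}(g)\leq C$ for every semilocalization $S$ of $P_d$. Apply Proposition \ref{p:lg}(1) and set $t=1$.
\end{proof}

\section{Rigidity outside the symplectic case}\label{s:rigid}
\subsection{Vanishing of stable length}
A \emph{Mennicke symbol} on $R$ is a map $\mu$ from unimodular pairs to a group satisfying
\[\mu(a,b)=\mu(a+cb,b)=\mu(a,b+ca),\qquad\mu(a,bb')=\mu(a,b)\mu(a,b').\]
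It follows that $\mu$ is trivial on pairs containing a unit, is symmetric, and is multiplicative in both variables. Mennicke's theorem says that the class $[a,b]$ in $SL_3(R)/E_3(R)$ of a matrix in $SL_2(R)$ with first row $(a,b)$ is a well-defined Mennicke symbol, for any ring $R$ \cite[Chapter VI]{Lam}.

The next lemma uses the Cayley--Hamilton computation of Carter and Keller \cite{CK}.
\begin{lemma}\label{l:powers}
For $M\in SL_2(R)$ with first row $(a,b)$, let $\mu(a,b)$ be the class of the sequence $(M^{2k})_{k\in\N}$ in $SL_3(R^{\N})/E_3(R^{\N})$. Then $\mu$ is a Mennicke symbol on $R$.
\end{lemma}
\begin{proof}
Write $M^k=f_k+g_kM$, so that $M^k$ has first row $(f_k+g_ka,g_kb)$. Taking determinants gives $f_k^2\equiv1$ modulo $g_k$. Since $M$ is triangular modulo $b$, we have $f_k+g_ka\equiv a^k$ modulo $b$. Over $R^{\N}$, with $f=(f_k)$ and $g=(g_k)$, the class of $(M^{2k})$ is therefore
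\[[f+ga,gb]^2=[(f+ga)^2,g]\,[(f+ga)^2,b]=[(a^{2k})_k,b].\]
This depends only on $(a,b)$, is multiplicative in $b$, and is unchanged when $M$ is multiplied on the right by a lower elementary matrix. The class of $(M^{2k})$ is also unchanged when $M$ is conjugated by $\mat0{-1}10$. So it is unchanged by upper elementary matrices as well.
\end{proof}

The following is essentially Suslin's argument; compare \cite[Chapter VI]{Lam}.
\begin{lemma}\label{l:local}
Let $(A,\mathfrak m)$ be local and let $\mu$ be a Mennicke symbol on $A[t]$. Then $\mu(a,b)=1$ whenever $a$ is monic.
\end{lemma}
\begin{proof}
We induct on $n=\deg a$, the case $n=0$ being trivial. We may assume $\deg b<n$. The reduction of $b$ modulo $\mathfrak m$ is nonzero.

If $b(0)\in\mathfrak m$, then $a(0)$ is a unit and $b-a\,b(0)/a(0)=tb_1$ with $\deg b_1<n$. As $\mu(a,t)=\mu(a(0),t)=1$, we may replace $b$ by $b_1$. This divides the reduction of $b$ by $t$, so after finitely many steps $b(0)$ is a unit. Then $a-b\,a(0)/b(0)=ta_1$ with $a_1$ monic of degree $n-1$, and $\mu(a,b)=\mu(t,b)\mu(a_1,b)=1$.
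\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Every element of $E(R)$ comes from some $G(P_d)$, so we may take $R=P_d$.

First let $G=SL_3$. Join $1$ to the given element by a monic $g(t)$, and let $A$ be the localization of $P_d$ at a prime. Suppose $M\in SL_2(A[t])$ has monic upper left entry. Lemma \ref{l:local}, applied to $[\,\cdot,\cdot\,]$, shows that $M\in E_3(A[t])$. Applied to the symbol of Lemma \ref{l:powers}, it shows that $\ell(M^{2k})$ is bounded in $k$. Thus $\|M\|=0$.

Every power $g^k$ is monic. Proposition \ref{p:monic} and Corollary \ref{c:comm} now give $k\|g\|=\|g^k\|\leq C(d)$ over $A[t]$, so $\|g\|_{A[t]}=0$. By Proposition \ref{p:lg}(2), $\|g(1)\|=0$.

In any non-symplectic $\Phi$, the long root $\beta$ lies in a subsystem $A_2$ of long roots. Hence $\|\iota(M)\|=0$ for all $M\in SL_2(P_d)$. By Theorem \ref{t:reduce} and Corollary \ref{c:comm}, $\|\cdot\|$ is bounded on $G(P_d)$. Being homogeneous, it is zero.
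\end{proof}

\subsection{A fixed point at infinity}
The next statement holds for all $G$ and $R$. It plays the role of the case analysis in \cite[Section 5]{Man}.
\begin{proposition}\label{p:fix}
Let $E(R)$ act on a hyperbolic space $X$ with a hyperbolic element. Then no root element is hyperbolic, and $E(R)$ fixes a point of $\partial X$. If every root subgroup has bounded orbits, the limit set consists of two fixed points.
\end{proposition}
\begin{proof}
Let $N$ be a nilpotent group containing a hyperbolic element $g$. Suppose $N$ preserves a pair of boundary points and $s\in N$ exchanges them. By (H3), applied to the subgroup fixing both, $[s,g]$ is again hyperbolic. Iterating contradicts nilpotency. So $N$ fixes a boundary point by (H2), and its non-hyperbolic elements form the kernel of a homomorphism to $\R$. By Lemma \ref{l:root}, no root element is hyperbolic. Consequently, for each Weyl chamber $\mathfrak c$, the group $U_{\mathfrak c}$ generated by the $\mathfrak c$--positive root subgroups has no hyperbolic element.

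Suppose some root subgroup has unbounded orbits. Then so do all those with roots of the same length. Each chamber has at least two positive roots of that length. By (H1), $U_{\mathfrak c}$ has a unique fixed point $e_{\mathfrak c}\in\partial X$. The groups of adjacent chambers share an unbounded root subgroup, so their fixed points agree. Thus all $e_{\mathfrak c}$ coincide, and this point is fixed by $E(R)$.

Otherwise, fix $o\in X$. There is $K$ with $d(o,go)\leq K\ell(g)$, so $d(ho,gho)\leq KL\ell(g)$ for all $g,h\in E(R)$. Thus every $g$ fixes the limit set pointwise. By (H2) the limit set has two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
An action with a hyperbolic element would give a nonzero pseudocharacter, by Proposition \ref{p:fix} and (H3). This contradicts Corollary \ref{c:scl}.
\end{proof}

\section{Symplectic groups}\label{s:symp}
We write $Ep_{2n}$ for the elementary subgroup of $Sp_{2n}$. Most of the work takes place in $Sp_4$, with basis $e_1,e_2,f_1,f_2$. Let $M\perp M'$ act by $M$ on $e_1,f_1$ and by $M'$ on $e_2,f_2$, and take $\iota(M)=M\perp1$. Put $H(N)=\diag(N,N^{-T})$. For a unit $w$, let $\kappa_w$ be conjugation by $\diag(w,w,1,1)$ on $Sp_4$ and by $\diag(w,1)$ on $SL_2$. Put $\bar g=\kappa_{-1}(g)$.

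\subsection{Three identities}
We use a lemma of Vaserstein: for $n\geq2$, the first column of an element of $E_{2n}(A)$ is the first column of an element of $Ep_{2n}(A)$. To see this it suffices to take $A=P_d$. There projective modules are free, so a unimodular column extends to a symplectic basis, and Theorem \ref{t:sta} applies.

\begin{lemma}\label{l:three}
\begin{enumerate}
\item There is a morphism of $\Z$--schemes $\tau\colon Sp_4\to SL_2$ with $\tau(1)=1$ and $\iota(\tau(g))\approx g^{-1}\bar g$.
\item Every pseudocharacter $\varphi$ of $Ep_4(R)$ satisfies $\varphi(\bar g)=-\varphi(g)$.
\item If $M\in SL_2(R)$ has upper left entry $a$, and $-1$ is a square modulo $a$, then $\iota(M)\approx\iota(\bar M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g$ be generic over $A=\Z[Sp_4]$. Since $\diag(-1,-1,1,1)\in E_4(\Z)$, normality gives $g^{-1}\bar g\in E_4(A)$. Choose $e\in Ep_4(A)$ with the same first column. Then $e^{-1}g^{-1}\bar g$ fixes $e_1$, so it is a product of root elements and some $1\perp\tau(g)$. The latter is conjugate to $\iota(\tau(g))$ by a Weyl element. Multiply by an element of $SL_2(\Z)$ to arrange $\tau(1)=1$.

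(2) Over the coordinate ring of $\{(v,v')\in\mathbb A^3\times\mathbb A^3\mid v\cdot v'=1\}$, the vector $(v,0)$ is the first column of an elementary $6\times6$ matrix. Hence there is $e(v,v')\in Sp_6$ sending $e_1$ to $(v,0)$. Multiplying on the right by a unipotent element fixing $e_1$, we may assume it sends $f_1$ to $(0,v')$. Multiplying by a constant in $Sp_4(\Z)$, we may assume $e(e_1,e_1)=1$. Then
\[j(g)=e(ge_1,g^{-T}e_1)^{-1}\diag(g,g^{-T})\]
fixes $e_1$ and $f_1$. It defines a morphism $j\colon SL_3\to Sp_4$ with $j(\diag(1,M))=H(M)$.

We may assume $R=P_d$. By Theorem \ref{t:stable} and Lemma \ref{l:basic}(2), $\|H(M)\|=0$, so $\varphi(H(M))=0$ for every $M=\mat abcd\in SL_2(R)$. Put $q=\mat t110$ and consider $\mat a{bq}{cq^{-1}}d\in Sp_4$. Up to conjugation by fixed elements of $Sp_4(\Z)$, this is $H(M)$ at $t=0$ and $M\perp\bar M$ at $t=1$, where $q$ is congruent to $\diag(1,-1)$. Theorem \ref{t:sta} over $\Z[SL_2]$ gives $H(M)\approx M\perp\bar M$. So the pseudocharacter $\varphi(g)+\varphi(\bar g)$ is bounded on $\iota(SL_2(R))$. By Theorem \ref{t:reduce} it is bounded, hence zero.

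(3) This is a symplectic Mennicke computation as in \cite{BMS}. Work over the universal ring with $ad-bc=1$ and $x^2+1=ah$, and put $N=\mat axxh$. Let $\{a,c\}$ be the class in $Sp_4/Ep_4$ of $\iota(M)$; it depends only on the first column $(a,c)$ of $M$.

The first two columns of $\iota(M)$ are $(a,0,c,0)$ and $e_2$. Two root elements fixing $e_2$ add $xda-xbc=x$ to the second coordinate of the first column. Applying $H(N)^{-1}$ then gives the columns $(1,0,ac,xc)$ and $(-x,a,0,0)$. The lower unipotent matrix with block $-\mat{ac}{xc}{xc}0$ turns these into $e_1$ and $(-x,a,0,x^2c)$. Hence
\[H(N)^{-1}\{a,c\}=\{a,x^2c\}=\{a,-c\}.\]
The same identity with $c=1$ shows that $H(N)$ is elementary. So $\{a,c\}=\{a,-c\}$.
\end{proof}

\subsection{Extending pseudocharacters}
Let $A_0=\Z[s_{11},s_{12},s_{22},w^{\pm1}]$, let $s=(s_{ij})$ be the generic symmetric matrix, and put $q=\diag(1,w)$ and $m=sq^{-1}$. For an $A_0$--algebra $R$, let $R'=R[\xi]/(\det(\xi-m))$. Sending $\xi$ to $m$ represents each element of $R'$ by a $2\times2$ matrix $a$ with $aq$ symmetric. We obtain a transfer homomorphism, as in the theory of quadratic forms,
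\[\Tr\colon SL_2(R')\to Sp_4(R),\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a&bq\\q^{-1}c&q^{-1}dq\end{pmatrix}.\]
For $M\in SL_2(R)$ we have $\Tr(M)=M\perp\kappa_w(M)$. Put $F=\Tr\circ\tau\colon Sp_4(R')\to Sp_4(R)$.

\begin{lemma}\label{l:F}
We have $\ell(F(g))\leq C\ell(g)$. If $R$ is generated by $d$ elements, then $F(gh)\approx F(g)F(h)$ for $g,h\in Ep_4(R')$, with a constant $C(d)$.
\end{lemma}
\begin{proof}
The functor $R\mapsto Sp_4(R')$ is a Weil restriction, so it is a smooth affine scheme over $A_0$, and hence over $\Z$. As in Lemma \ref{l:basic}(2), Theorem \ref{t:sta} gives $\ell(F(g)^{-1}F(gh))\leq C\ell(h)$. This proves the first claim.

For the second we may take $R=A_0[x_1,\dots,x_d]$. Choose $g(t)\in Ep_4(R'[t])$ joining $1$ to $g$, and put $f(t)=F(g(t)h)^{-1}F(g(t))F(h)$. If $S$ is a semilocalization of $R$, then $S'$ is semilocal, so $h$ has bounded length over $S'$ and $f$ has bounded length over $S[t]$. Since $f(0)=1$, Proposition \ref{p:lg} applies.
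\end{proof}

\begin{proposition}\label{p:extend}
Let $R$ be generated by $d$ elements, let $y,z\in R$, and let $\tilde R$ be one of
\[R[\xi]/(\xi^2-y^2-z^2),\qquad R[v]/(v^4-zv^2-1).\]
Every pseudocharacter $\varphi$ of $Ep_4(R)$ of defect $D$ extends to one of $Ep_4(\tilde R)$ of defect at most $C(d)D$.
\end{proposition}
\begin{proof}
For any $R'$ as above, $\varphi\circ F$ is a quasi-morphism of defect at most $C(d)D$, by Lemmas \ref{l:F} and \ref{l:root}. For $g\in Ep_4(R)$ we have $F(g)=\tau(g)\perp\kappa_w(\tau(g))$, so Lemma \ref{l:three} gives
\[\varphi(F(g))=-2(\varphi+\varphi\kappa_w)(g)+O(1).\]
After homogenizing, we see that $\varphi+\varphi\kappa_w$ extends to $R'$ with controlled defect. In particular $\varphi$ itself extends if $w=1$. The choice $m=\mat yz{z}{-y}$ settles the first ring.

The choice $q=1$, $m=\mat011z$ extends $\varphi$ to $\varphi_1$ over $R_1=R[u]/(u^2-zu-1)$. For a unit $w$ of $R_1$, the choice $m=\mat01w0$ extends $\varphi_1+\varphi_1\kappa_w$ to $R_1[\sqrt w]$. Use $w=u$ and $w=-u^{-1}$. These are exchanged by an $R$--automorphism of $R_1$, so both resulting rings are isomorphic over $R$ to $R[v]/(v^4-zv^2-1)$. Since $\kappa_{u^2}$ is inner, Lemma \ref{l:three}(2) gives $\varphi_1\kappa_{-u^{-1}}=-\varphi_1\kappa_u$. The sum of the two extensions therefore restricts to $2\varphi$ over $R$.
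\end{proof}

\subsection{Some real algebra}
We need two known finiteness theorems.
\begin{enumerate}
\item[(R1)] In a finitely generated field of transcendence degree at most $d$ which admits no ordering, $-1$ is a sum of $2^{d+2}$ squares. This is a consequence of the Milnor conjecture; see \cite{Pf}.
\item[(R2)] There is $N=N(d)$ such that every open semialgebraic subset of $\R^d$ defined over $\Q$ is a union of $N$ sets $\{f_1>0,\dots,f_N>0\}$ with $f_j\in P_d$. This is the finiteness of Br\"ocker's invariants $s$ and $t$ for $\Q[x_1,\dots,x_d]$ \cite[Chapters V and VI]{ABR}.
\end{enumerate}
We also use that a continuous semialgebraic function on a closed semialgebraic set is bounded by a polynomial \cite[Section 2.6]{BCR}. The next two lemmas are variants of Mah\'e's level bound \cite{Mah} and of Mostowski's separation theorem \cite[Section 2.7]{BCR}.

\begin{lemma}\label{l:level}
If $S$ is generated by $d$ elements and has no homomorphism to $\R$, then $-1$ is a sum of $C(d)$ squares in $S$.
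\end{lemma}
\begin{proof}
By Tarski's principle, no residue field of $S$ can be ordered. We induct on $\dim S\leq d+1$, starting with the zero ring. Below, $\sigma$ and $\sigma'$ denote sums of boundedly many squares.

If $S$ is reduced, (R1) in the total ring of fractions gives $s^2+\sigma'=0$ for some non-zero-divisor $s$. Induction applied to $S/(s)$ gives $1+\sigma=sh$. Hence $-1=2\sigma+\sigma^2+h^2\sigma'$. In general, the reduced case gives $1+\sigma=\nu$ with $\nu$ nilpotent. The series $\sqrt{1-4\nu}$ has integer coefficients, so $1-4\nu=u^2$ for a unit $u$. Then $-1=(3+4\sigma)/u^2$.
\end{proof}

Put $u_+(z)=(z+\sqrt{z^2+4})/2$. This is the positive root of $u^2-zu-1$, and so it is the value of $v^2$ at every real point of $R[v]/(v^4-zv^2-1)$.

\begin{lemma}\label{l:sep}
Let $R$ be generated by $d$ elements, and let $Y,Z\subset\Omega$ be disjoint closed semialgebraic sets defined over $\Q$. There are $z_1,\dots,z_k\in R$ with $k\leq C(d)$, and a polynomial $f$ over $R$ in the functions $u_+(z_i)$, such that $f\geq2$ on $Y$ and $f\leq-2$ on $Z$.
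\end{lemma}
\begin{proof}
By (R2), write $\R^d\smallsetminus Z=\bigcup_{i\leq N}\{f_{i1}>0,\dots,f_{iN}>0\}$. The function $\psi=\sum_i\prod_j\max(f_{ij},0)$ is positive on $Y$ and zero on $Z$. Choose $K\in P_d$ with $K\psi\geq3$ on $Y$. For $J\in P_d$ with $J\geq1$, put $S=K\sum_i\prod_ju_+(Jf_{ij})$. Since $|u_+(z)-\max(z,0)|\leq1$, a large enough polynomial $J$ gives $|S/J^N-K\psi|\leq1$ everywhere. Take $f=4S-6J^N$.
\end{proof}

\subsection{The classification}
Let $\rho$ be the Maslov pseudocharacter on the universal cover of $Sp_{2n}(\R)$ \cite{BG}. It is continuous, compatible with the inclusions $Sp_{2n}\subset Sp_{2n+2}$, and changes sign under anti-symplectic conjugation. On the cover of $SL_2(\R)$ it is the translation number on directions, a full counterclockwise turn counting $1$.

Fix a finitely generated ring $R$. A word in root elements for $g\in Ep_{2n}(R)$ gives a continuous lift $\tilde g$ of $g\colon\Omega\to Sp_{2n}(\R)$, and $\rho\circ\tilde g$ is bounded. Another lift changes it by a locally constant function. Its class $\rot(g)\in\mathcal V$ is homogeneous in $g$, and
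\[|\rot(gh)-\rot(g)-\rot(h)|\leq D_0,\]
where $D_0$ is the defect of $\rho$. For $f\in R$, the matrix $M_f=\mat1f01\mat10{-f}1$ has trace $2-f^2$. Its rotation number lies in $[-\frac12,\frac12]$, equals $-\frac12$ where $f\geq2$, and equals $\frac12$ where $f\leq-2$.

\begin{proposition}\label{p:bound}
For each pseudocharacter $\varphi$ of $Ep_{2n}(R)$ there is a constant $C_\varphi$ with $|\varphi(g)|\leq C_\varphi(|\rot(g)|+1)$ for all $g$.
\end{proposition}
\begin{proof}
Theorem \ref{t:reduce} gives $g\approx\iota(M)$, where $M$ comes from a polynomial ring, so that $\iota(M)\in Ep_4(R)$. The inclusion $SL_2(\R)\to Sp_4(\R)$ is an isomorphism on $\pi_1$. So the first column $(a,c)$ of $M$ has a continuous argument $\theta\colon\Omega\to\R$, and $\theta/2\pi$ represents $\rot(g)$ up to a bounded error. We may change $\theta$ by a multiple of $2\pi$ on each component of $\Omega$. For $j\in\Z$, the sets $\{\theta\geq j\pi\}$ and $\{\theta\leq j\pi\}$ are unions of components of $\{c>0\}$, $\{c=0\}$ and $\{c<0\}$. Hence they are semialgebraic over $\Q$.

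\begin{claim}\label{cl:bounded}
For each $K$, the function $\varphi$ is bounded on $\{g\mid|\rot(g)|\leq K\}$.
\end{claim}
We will apply row operations to $M$ and enlarge $R$ by Proposition \ref{p:extend}. The number of steps will be bounded in terms of $K$ and the original ring. So the number of ring generators, the defect of the extended $\varphi$, and the change in $\varphi(\iota(M))$ all stay bounded.

After boundedly many quarter turns, $\theta$ takes values in $(-k\pi/2,\pi)$ for some bounded $k\geq2$. Suppose $k\geq3$. Apply Lemma \ref{l:sep} to $Y=\{\theta\geq0\}$ and $Z=\{\theta\leq-\pi\}$. After boundedly many quartic extensions we may assume $f\in R$. On the closed set $Y\cap\{a\leq0\}$ we have $c>0$, so there is an everywhere positive $J\in R$ with $a+Jfc>0$ on $Y$. Perform the row operation $a\mapsto a+Jfc$. It fixes the values $\theta\in\pi\Z$ and preserves the intervals between them. It does not decrease $\theta$ on $Z$, and it makes $\theta<\pi/2$ on $Y$. One more quarter turn lowers $k$ by one.

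When $k=2$ we have $c\neq0$ on $\{a\leq0\}$, and an operation $a\mapsto a+Jc^2$ makes $a>0$ on $\Omega$. By Lemma \ref{l:level}, $-1$ is now a sum of boundedly many squares modulo $a$. After boundedly many quadratic extensions it is a single square modulo $a$. By Lemma \ref{l:three}, $2\varphi(\iota(M))=\varphi(\iota(M))-\varphi(\iota(\bar M))$ is bounded. This proves the claim.

\begin{claim}\label{cl:shrink}
There are $K_0$ and $L_0$ such that, if $|\rot(g)|\geq K_0$, then some $g'$ with $\ell(g')\leq L_0$ satisfies $|\rot(gg')|\leq|\rot(g)|-1$.
\end{claim}
Consider first $R'=R[u]/(u^2-zu-1)$, with $F$ defined by $q=1$ and $m=\mat011z$. Its real points form two copies of $\Omega$, distinguished by the sign of $u$. Diagonalizing $m$ by a continuous family of rotations conjugates $\Tr(N)$ to the orthogonal sum of the values of $N$ on the two copies. Also $\rot(\iota(\tau(h)))=-2\rot(h)+O(1)$ by Lemma \ref{l:three}(1), and $\kappa_u$ multiplies $\rot$ by the sign of $u$. So for $h\in Ep_4(R')$,
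\[\rot F\big(h\,\kappa_u(h)\big)=-4\rot(h)|_{u>0}+O(1).\]

Now let $\vartheta$ represent $\rot(g)$ with $\sup|\vartheta|=|\rot(g)|$. For a suitable choice of $\theta$ and a constant $C_1$, the set $Y=\{\theta\geq\pi\}$ contains $\{\vartheta\geq C_1\}$ and $Z=\{\theta\leq-\pi\}$ contains $\{\vartheta\leq-C_1\}$. Take $z_1,\dots,z_k$ and $f$ from Lemma \ref{l:sep}, and regard $f$ as an element of $R[u_1,\dots,u_k]/(u_i^2-z_iu_i-1)$. Start from $\iota(M_f)^j$ and remove the $u_i$ one at a time by $h\mapsto F(h\kappa_{u_i}(h))$. The result $g'\in Ep_4(R)$ has length $O(|j|)$, and
\[\rot(g')=(-4)^kj\,\rot(\iota(M_f))|_{u_1,\dots,u_k>0}+O(1),\]
with an error independent of $j$ and $g$. For a suitable bounded $j$, it has a representative $\vartheta'$ with $\vartheta'\leq-D_0-1$ on $Y$, $\vartheta'\geq D_0+1$ on $Z$, and $|\vartheta'|\leq C_2$ for a constant $C_2$. Then
\[\sup|\vartheta+\vartheta'|\leq\max\{|\rot(g)|-D_0-1,\ C_1+C_2\}.\]
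The claim follows with $K_0=C_1+C_2+D_0+1$.

Applying Claim \ref{cl:shrink} at most $|\rot(g)|$ times, and then Claim \ref{cl:bounded} with $K=K_0$, proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:symp} and \ref{t:main}(2)]
Each $\Lambda\circ\rot$ is a pseudocharacter. Conversely, let $\varphi$ be one. Apply Proposition \ref{p:bound} to $\prod g_i^{kn_i}$ and let $k\to\infty$. This gives
\[\Big|\sum n_i\varphi(g_i)\Big|\leq C_\varphi\Big|\sum n_i\rot(g_i)\Big|\]
for integers $n_i$, and hence for real $n_i$. By the Hahn--Banach theorem, $\varphi=\Lambda\circ\rot$ for some $\Lambda\in\mathcal V^*$.

If $\Omega$ is finite, then $\mathcal V=0$, and (NL) follows from Proposition \ref{p:fix} and (H3). If $\Omega$ is infinite, one of its finitely many components contains distinct points $p_0,p_1,\dots$. At finitely many of these, some $f\in R$ has $|f|\geq2$ and any prescribed signs. Evaluating on $\iota(M_f)$ shows that the pseudocharacters $\rot(g)(p_i)-\rot(g)(p_0)$, $i\geq 1$, are linearly independent. By (H4), (NL) fails.

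Finally, consider an action with a hyperbolic element. Proposition \ref{p:fix} and (H3) give a nonzero pseudocharacter $p$. By Theorem \ref{t:reduce}, $p(\iota(M))\neq0$ for some $\iota(M)\in E(R)$. This hyperbolic element commutes with the subgroup of a long root orthogonal to $\beta$. That subgroup therefore fixes two boundary points, and has bounded orbits by (H1). The same then holds for all long root subgroups. It holds for the short ones by the relation $[x_a(1),x_b(t)]=x_{a+b}(\pm t)x_{2a+b}(\pm t)$. By Proposition \ref{p:fix} and (H3), the action is equivalent to the quasi-action on $\R$ given by $p$.
\end{proof}

\begin{remark}
The last paragraph works for every commutative ring. Moreover (NL) passes to directed unions, so $Ep_{2n}(R)$ has (NL) whenever $-1$ is a sum of squares in $R$. For the remaining infinitely generated rings we do not have a criterion in terms of $R$. Counting real points no longer suffices: $\Q(x)$ has infinitely many, yet $Sp_{2n}(\Q(x))$ has (NL) by Lemma \ref{l:basic}(3) and Proposition \ref{p:fix}.
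\end{remark}

\begin{thebibliography}{99}
\bibitem{ABR} C. Andradas, L. Br\"ocker, J. M. Ruiz, \emph{Constructible sets in real geometry}, Springer, 1996.
\bibitem{BCFS} U. Bader, P.-E. Caprace, A. Furman, A. Sisto, \emph{Hyperbolic actions of higher-rank lattices come from rank-one factors}, arXiv:2206.06431.
\bibitem{BFG} S. Balasubramanya, F. Fournier-Facio, A. Genevois, \emph{Property (NL) for group actions on hyperbolic spaces}, with an appendix by A. Sisto, arXiv:2212.14292.
\bibitem{BG} J. Barge, \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992).
\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ ($n\geq3$) and $Sp_{2n}$ ($n\geq2$)}, Publ. Math. IH\'ES 33 (1967).
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{CCMT} P.-E. Caprace, Y. Cornulier, N. Monod, R. Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. 17 (2015).
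\bibitem{CK} D. Carter, G. Keller, \emph{Bounded elementary generation of $SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983).
\bibitem{EJK} M. Ershov, A. Jaikin-Zapirain, M. Kassabov, \emph{Property (T) for groups graded by root systems}, Mem. Amer. Math. Soc. 249 (2017).
\bibitem{Gv1} P. Gvozdevsky, \emph{Bounded reduction of orthogonal matrices over polynomial rings}, arXiv:2106.12697.
\bibitem{Gv2} P. Gvozdevsky, \emph{Bounded reduction for Chevalley groups of types $E_6$ and $E_7$}, arXiv:2305.17012.
\bibitem{Hae} T. Haettel, \emph{Hyperbolic rigidity of higher rank lattices}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem{vdK} W. van der Kallen, \emph{$SL_3(\mathbb C[X])$ does not have bounded word length}, Lecture Notes in Math. 966, Springer, 1982.
\bibitem{KN} A. Karlsson, G. Noskov, \emph{Some groups having only elementary actions on metric spaces with hyperbolic boundaries}, Geom. Dedicata 104 (2004).
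\bibitem{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.
\bibitem{Mah} L. Mah\'e, \emph{Level and Pythagoras number of some geometric rings}, Math. Z. 204 (1990).
\bibitem{Man} J. F. Manning, \emph{Actions of certain arithmetic groups on Gromov hyperbolic spaces}, Algebr. Geom. Topol. 8 (2008).
\bibitem{Mim1} M. Mimura, \emph{On quasi-homomorphisms and commutators in the special linear group over a Euclidean ring}, arXiv:0911.1341.
\bibitem{Mim2} M. Mimura, \emph{Superrigidity from Chevalley groups into acylindrically hyperbolic groups via quasi-cocycles}, J. Eur. Math. Soc. 20 (2018).
\bibitem{Mon} N. Monod, \emph{An invitation to bounded cohomology}, Proceedings of the ICM 2006, Vol. II.
\bibitem{Pf} A. Pfister, \emph{On the Milnor conjectures: history, influence, applications}, Jahresber. Deutsch. Math.-Verein. 102 (2000).
\bibitem{Sta} A. Stavrova, \emph{Chevalley groups of polynomial rings over Dedekind domains}, J. Group Theory 23 (2020); arXiv:1812.04326.
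\bibitem{Ste} A. Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J. Algebra 450 (2016).
\bibitem{SV} A. Stepanov, N. Vavilov, \emph{On the length of commutators in Chevalley groups}, Israel J. Math. 185 (2011).
\bibitem{Tits} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.
\bibitem{Vas} L. N. Vaserstein, \emph{Bounded reduction of invertible matrices over polynomial rings by addition operations}, preprint, 2006.
\end{thebibliography}

\end{document}
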